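\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Inj}{\operatorname{inj}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\title{\bfseries The order surplus of regular $F$-irregular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $F$-irregular when no two of its vertices lie in the same number of copies of $F$. Zhang proved that every connected non-star $F$ has $r$-regular $F$-irregular hosts of order $r+o(r)$. We replace this estimate by a sharp one. The minimum order is $r+\sqrt{2r}+O(r^{1/3})$ for $K_3$ and $P_4$, it is $r+\Theta(r^{1/3})$ for $C_4$, and it is $r+O(r^{1/5})$ for all other connected non-stars. The exponent $1/5$ is attained by patterns of every order $h\ge4$. We also bound the surplus over $r$ from both sides by explicit powers of $r$ depending on $F$. These bounds give the exact exponent $1/(\binom h2-1)$ for $K_h$, and both exponents are $(2+o(1))/(h2^h)$ for almost all patterns of order $h$. The hosts have diameter two, and no computer verification is used.
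\end{abstract}

\section{Introduction}\label{sec:intro}
Let $d_F^G(v)$ count the subgraphs of $G$, induced or not, that are isomorphic to $F$ and contain $v$. The host $G$ is \emph{$F$-irregular} when $d_F^G$ is injective. Let $n_F(r)$ be the least order of a connected $r$-regular $F$-irregular graph with at least as many vertices as $F$. We study the \emph{order surplus}
\[
 \sigma_F(r)=n_F(r)-r.
\]
A star has no regular host. From now on, $F$ is a connected non-star graph of order $h\ge3$ and girth $g$, with $g=\infty$ for trees.

Zhang~\cite{Zhang} proved that $\sigma_F(r)=o(r)$ for every such $F$. For $K_3$ and $P_4$ the same paper gives $\sigma_F(r)=O(r^{0.8293})$ and asks about the gap to the lower bound $\sqrt{2r}$. Our first theorem closes that gap and shows that every other pattern has a much smaller surplus.

\begin{theorem}[Sharp order surplus]\label{thm:main}
As $r\to\infty$ through all integers,
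\[
 \sigma_F(r)=
 \begin{cases}
 \sqrt{2r}+O(r^{1/3}),&F\in\{K_3,P_4\},\\
 \Theta(r^{1/3}),&F=C_4,\\
 O_F(r^{1/5}),&\text{otherwise.}
 \end{cases}
\]
For every $h\ge4$, the graph obtained by adding an edge to $K_{1,h-1}$ has surplus $\Theta(r^{1/5})$. All upper bounds are attained by hosts of diameter two.
\end{theorem}

To describe the dependence on $F$, we define two integers. For $3\le s\le h$, let $\varrho_s(F)$ be the rank of the matrix
\[
 \bigl(\Inj(H\sqcup Q,F)\bigr)_{H,Q},
\]
where $\Inj$ counts injective homomorphisms. Here $H$ runs over the connected $s$-vertex graphs with at most one leaf, and $Q$ over the graphs of minimum degree at least two on at most $h-s$ vertices, including the graph $\varnothing$ with no vertices. Let $I(F)$ be the set of $s<g$ for which $F$ contains a non-star tree with $s$ vertices and at most three leaves. Put
\begin{equation}\label{eq:D}
 D^-(F)=\sum_{s=3}^h(s-1)\varrho_s(F)+\sum_{s\in I(F)}(s-2),
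 \qquad D^+(F)=\sum_J\bigl(|V(J)|-1\bigr),
\end{equation}
where $J$ runs over the isomorphism types of induced subgraphs of $F$ with at least three vertices.

\begin{theorem}[Exponent bounds]\label{thm:exponents}
There are $c_F,C_F>0$ such that every sufficiently large integer $r$ satisfies
\[
 c_F\,r^{1/D^+(F)}\le\sigma_F(r)\le C_F\,r^{1/D^-(F)}.
\]
The upper bound is attained by hosts of diameter two.
\end{theorem}

\begin{corollary}[Complete, leafless and typical patterns]\label{cor:families}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every $h\ge3$, $\sigma_{K_h}(r)=\Theta\bigl(r^{1/(\binom h2-1)}\bigr)$.
\item If $F$ has no leaf, then $\sigma_F(r)=O(r^{1/D_0})$, where $D_0=\binom h2-1$ for $g=3$ and $D_0=\binom h2-g+1$ for $g\ge4$. This is the exact order if $h\le5$ or if $F$ has a vertex cover of size at most three.
\item For almost all labelled graphs $F$ of order $h$, both $D^-(F)$ and $D^+(F)$ equal $(1+o(1))h2^{h-1}$ as $h\to\infty$.
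\end{enumerate}
\end{corollary}

The two integers in~\eqref{eq:D} can differ, and we do not determine the exponent for every individual $F$.

\subsection{Related work}
Chartrand, Holbert, Oellermann and Swart~\cite{CHOS} conjectured that every connected pattern on at least three vertices has a nontrivial irregular host. Schreib~\cite{Schreib} and Dovzhenok and Filuta~\cite{DF} proved this, with no condition on the degrees. Regular hosts for the triangle were found by Stevanovi\'c et al.~\cite{Stevanovic}. By results of Hak, Kozerenko and Serdiuk~\cite{HKS,HKS8} and Zhang~\cite{ZhangK3}, they exist exactly for $r\ge9$. The square-root lower bound is derived in~\cite{Zhang} from estimates in~\cite{Berikkyzy,HKS}.

The closest work is~\cite{Zhang}. We take from it the passage to a sparse complement, the expansion in rooted homomorphism counts, and the use of lexicographic substitution and leading digits to separate vertices. Threshold blocks were used for triangle counts in~\cite{ZhangK3}. Our finite gadgets adapt the parity construction of Cai, F\"urer and Immerman~\cite{CFI}. Lemma~\ref{lem:rank} is a rooted, degree-constrained relative of the independence theorem of Erd\H{o}s, Lov\'asz and Spencer~\cite{ELS}. Splitting a subgraph count into contributions at successive scales is also central to the anticoncentration argument of Fox, Kwan and Sauermann~\cite{FKS}.

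\subsection{Proof strategy}
The host is $\overline R$, where $R$ is $\omega$-regular of order $N=r+1+\omega$. Its surplus is $\omega+1$, so we want $N$ to be as large as possible in terms of $\omega$. Section~\ref{sec:expansion} extracts from $d_F^{\overline R}$ a vector of local statistics with $O(\omega^D)$ possible values, where $D=D^-(F)$. Section~\ref{sec:lower} proves the lower bounds.

Sections~\ref{sec:labels}--\ref{sec:clusters} construct about $\omega^{D-1}$ graphs of order about $2\omega$ on whose union this vector is injective. Each vertex is encoded by $D$ digits, each with a range proportional to $\omega$, and by a label of bounded size. The $F$-degrees also involve global subgraph counts of $R$. In Section~\ref{sec:proof} we select the components of $R$ so that these counts lie near a random point, which prevents cancellation. Section~\ref{sec:triangles} obtains the constant $\sqrt2$ by a separate construction. Table~\ref{tab:summary} compares the results with~\cite{Zhang}.

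\begin{table}[ht]
\centering
\caption{Bounds for the order surplus $\sigma_F(r)$.}\label{tab:summary}
\small
\begin{tabular}{@{}lll@{}}
\toprule
Pattern&Upper bound in~\cite{Zhang}&This paper\\
\midrule
$K_3$, $P_4$&$O(r^{0.8293})$&$\sqrt{2r}+O(r^{1/3})$\\
$C_4$&$o(r)$&$\Theta(r^{1/3})$\\
Any other connected non-star&$o(r)$&$O(r^{1/5})$\\
$K_h$, $h\ge4$&$o(r)$&$\Theta\bigl(r^{1/(\binom h2-1)}\bigr)$\\
Almost all $F$ of order $h$&$o(r)$&$r^{(2+o_h(1))/(h2^h)}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Complement expansion and local statistics}\label{sec:expansion}
Graphs are finite and simple, $|H|$ is the order of $H$, and $e(H)$ is its number of edges. Implied constants may depend on $F$.

A \emph{core} is a connected graph of minimum degree at least two. Let $\cK$ be the set of cores of order at most $h$. Introduce variables $X=(X_K)_{K\in\cK}$, and put $X_K(R)=\hom(K,R)$. If $Q$ is a disjoint union of cores, $X^Q$ is the product of the corresponding variables.

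A \emph{rooted core} is a connected graph $H$ with a root $o$ and at least one other vertex, in which all non-root vertices have degree at least two. Its \emph{weight} is $w(H)=|H|-1$. It is \emph{prime} if $H-o$ is connected. Every rooted core consists of prime ones glued at the root. A connected graph of order at least three with at most one leaf becomes a prime rooted core when it is rooted at its leaf or, if there is none, at a non-cut vertex.

Write $\hom_v(H)$ for the number of homomorphisms $H\to R$ sending $o$ to $v$. If $R$ is $\omega$-regular, then $\hom_v(H)\le\omega^{w(H)}$ and $X_K(R)\le N\omega^{|K|-1}$. We abbreviate $\hom_v(C_j)$ to $z_j(v)$.

Let $s(H)$ be the least total size of disjoint nonempty sets $B_x\subseteq V(F)$, $x\in V(H)$, such that $F$ has an edge between $B_x$ and $B_y$ whenever $xy\in E(H)$. Put $s(H)=\infty$ if there are no such sets. Thus $s(H)\ge|H|$, with equality exactly when $H$ is a subgraph of $F$.

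\begin{lemma}[Core expansion]\label{lem:expansion}
Give $N$ and $\omega$ degree one, and give $X_K$ degree $|K|$. For each rooted core $H$ there is an integer polynomial $C_H(N,\omega,X)$ of degree at most $h-s(H)$, equal to zero if $s(H)=\infty$, with the following properties. Put
\[
 \Phi_v(X)=\sum_HC_H(N,\omega,X)\hom_v(H).
\]
\begin{enumerate}[label=(\roman*)]
\item For every $\omega$-regular $R$ of order $N$, the difference $|\Aut F|\,d_F^{\overline R}(v)-\Phi_v(X(R))$ does not depend on $v$.
\item If $s(H)<\infty$, the monomial $N^{h-s(H)}$ has a nonzero coefficient in $C_H$.
\item If $|H|+|Q|\le h$, the coefficient of $X^QN^{h-|Q|-|H|}$ in $C_H$ is
\[
 (-1)^{e(H)+e(Q)}\frac{\Inj(H\sqcup Q,F)}{|\Aut(H,o)|\,|\Aut Q|}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For a partition $\pi$ of $V(F)$, let $F/\pi$ be the quotient with loops deleted and parallel edges merged, and put $\mu(\pi)=\prod_{B\in\pi}(-1)^{|B|-1}(|B|-1)!$. The function $1-A_R(x,y)$ takes the values $0,1$ and equals $1$ on the diagonal. M\"obius inversion and expansion of the edge factors therefore give
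\[
 |\Aut F|\,d_F^{\overline R}(v)
 =\sum_\pi\mu(\pi)\sum_{B\in\pi}|B|\sum_J(-1)^{e(J)}\hom_v(J,B),
\]
where $J$ runs over the spanning subgraphs of $F/\pi$, rooted at $B$.

Delete non-root leaves from $J$ one at a time. Each deletion gives a factor $\omega$. Each remaining component without the root gives a factor $N$ or $X_K(R)$. The root component becomes a single vertex, in which case the term does not depend on $v$, or a rooted core $H$. Collecting the latter terms defines $C_H$ and proves (i).

The degree of a term is the number of blocks outside $H$, which is at most $h-s(H)$. The monomial $N^{h-s(H)}$ arises exactly when the blocks of $H$ contain $s(H)$ vertices and the other blocks are isolated singletons. Such terms exist, and all have sign $(-1)^{s(H)-|H|+e(H)}$. This proves (ii). The monomial in (iii) arises exactly when $\pi$ is discrete and $J$ consists of $H\sqcup Q$ and isolated vertices.
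\end{proof}

A \emph{statistic of degree $\nu$} is an expression
\[
 L(v)=\sum_{w(H)\le\nu}c_H(\omega)\hom_v(H),\qquad
 c_H\in\ZZ[\omega],\quad\deg c_H\le\nu-w(H),
\]
with the sum over rooted cores. Its values are integers of size $O(\omega^\nu)$. Its \emph{symbol} is the vector, indexed by prime rooted cores, with entry $c_H$ when $w(H)=\nu$ and entry zero otherwise.

Put $s_0=3$ if $g=3$, and $s_0=4$ otherwise. Put $w_s=s-1$ for $s\ge g$, and $w_s=s-2$ for $s<g$. Every rooted core has $s(H)\ge s_0$, so we can write
\begin{equation}\label{eq:L}
 \Phi_v(X)=\sum_QX^Q\sum_{s=s_0}^{h-|Q|}N^{h-|Q|-s}L_{Q,s}(v).
\end{equation}
The coefficient of $\hom_v(H)$ in $L_{Q,s}$ has degree at most $s-s(H)$ in $\omega$. If $s(H)<g$, then $H$ is not a subgraph of $F$, and so $s(H)\ge|H|+1$. Hence $L_{Q,s}$ is a statistic of degree $w_s$.

We select some of these statistics. When $\varrho_s(F)>0$, choose a column basis of the matrix defining $\varrho_s(F)$ that includes the nonzero column $Q=\varnothing$, and select the corresponding $L_{Q,s}$. Their symbols are independent by Lemma~\ref{lem:expansion}(iii). When $s\in I(F)$, select $L_{\varnothing,s}$. Identifying the ends of a longest path in the relevant tree gives a prime rooted core $H$ with $|H|=s-1$ and $s(H)=s$. The symbol is then nonzero by Lemma~\ref{lem:expansion}(ii).

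Call the selected statistics $L_1,\dots,L_k$ and their degrees $\nu_1,\dots,\nu_k$. Since $w_s$ is strictly increasing,
\begin{equation}\label{eq:system}
 \text{the symbols of $L_1,\dots,L_k$ are linearly independent, and }
 \sum_i\nu_i=D^-(F)=:D.
\end{equation}
The statistic $\theta=L_{\varnothing,s_0}$ is always selected, and we take it as $L_1$. Put $\kappa=4$ if $g=4$, and $\kappa=3$ otherwise. Inspection of the rooted cores with $s(H)=s_0$ gives
\begin{equation}\label{eq:theta}
 \theta=c_0z_3\quad(\kappa=3),\qquad \theta=c_0z_4+c_1z_3\quad(\kappa=4),
\end{equation}
with integer constants $c_0\ne0$ and $c_1$.

We have $h=s_0$ exactly for $F=K_3,P_4,C_4$. In these cases $\Phi_v=\theta(v)$, and $D=2,2,3$ respectively. If $h>s_0$, then $L_{\varnothing,s_0+1}$ is also selected. To see this, attach a pendant edge to a shortest cycle if $g\le4$, use $C_5$ if $g=5$, and attach a pendant edge to a $P_4$ if $g\ge6$. We take this statistic as $L_2$, so that
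\begin{equation}\label{eq:five}
 \nu_1\ge2,\qquad\nu_2\ge3,\qquad D\ge5.
\end{equation}

\begin{lemma}[Reading the statistics]\label{lem:decode}
Suppose that $h>s_0$, that $N\asymp\omega^D$ and that $\omega$ is large. Let $v,v'$ be vertices of $\omega$-regular graphs, and form $\Phi_v,\Phi_{v'}$ with these values of $N$ and $\omega$.
\begin{enumerate}[label=(\roman*)]
\item If $L_i(v)\ne L_i(v')$ for some $i$, then $\Phi_v-\Phi_{v'}$ is a nonzero polynomial in $X$.
\item If this holds with $i\le2$, the polynomial has no zero with $0\le X_K\le N\omega^{|K|-1}$ for all $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell$ be the largest $s$ used in the selection. Either $\ell\ge g$ or $g=\infty$, so $w_{\ell+1}=w_\ell+1$. Since $k\ge2$, we have $D\ge w_\ell+2>w_{\ell+1}$.

Fix the graph $Q$ belonging to $L_i$, and take the least $s$ with $L_{Q,s}(v)\ne L_{Q,s}(v')$. Then $s\le\ell$. In the coefficient of $X^Q$, this index contributes at least $N^{h-|Q|-s}$ in absolute value. The later indices contribute $O(N^{h-|Q|-s-1}\omega^{w_{s+1}})$, which is of smaller order. This proves (i).

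In (ii), the constant term therefore has absolute value at least $\frac12N^{h-s_0-1}$. For $Q\ne\varnothing$ we have $X^Q\le N^{|Q|}(\omega/N)^2$. The other terms thus total $O(N^{h-s_0-2}\omega^{\nu_1+2})$, which is of smaller order because $D\ge\nu_1+3$.
\end{proof}

\section{Counting obstructions}\label{sec:lower}
The lower bounds follow by counting the possible $F$-degrees. The first part of the next lemma uses the standard deletion recursion for independence polynomials; see~\cite{SS}.

\begin{lemma}[Number of $F$-degrees]\label{lem:lower}
Let $R$ be $\omega$-regular, with $\omega\ge1$. Then $d_F^{\overline R}$ takes $O(\omega^E)$ values in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $E=D^+(F)$;
\item $E=\sum_{s=s_0}^hw_s$, if $h\le5$ or $F$ has a vertex cover of size at most three;
\item $E=5$, if some vertex of $F$ meets all edges but one.
\end{enumerate}
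In each case $\sigma_F(r)=\Omega(r^{1/E})$.
\end{lemma}
\begin{proof}
(i) Work in the ring $\ZZ[x_a:a\in V(F)]/(x_a^2:a\in V(F))$, and put
\[
 Z_R=\sum_{S\subseteq V(F)}\Inj(F[S],\overline R)\,x^S,\qquad
 \frac{Z_{R-v}}{Z_R}=\sum_Sp_S(v)\,x^S.
\]
The $p_S(v)$ are integers, since $Z_R$ has constant term one. For fixed $R$ they determine $|\Aut F|\,d_F^{\overline R}(v)$, which is the coefficient of $x^{V(F)}$ in $Z_R-Z_{R-v}$. Setting the variables outside $S$ to zero shows that the function $p_S$ depends only on the isomorphism type of $F[S]$. It is constant for $|S|\le2$, by regularity. It remains to prove that $p_S(v)=O(\omega^{|S|-1})$.

Join distinct elements $(a,u),(b,u')$ of $V(F)\times V(R)$ if $u=u'$, or if $ab\in E(F)$ and $uu'\in E(R)$. Give $y=(a,u)$ the weight $x_y=x_a$. This graph has maximum degree $O(\omega)$, and its independence polynomial is $Z_R$. Let $Z(U)$ be the independence polynomial of the subgraph induced on $U$. For $y\in U$,
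\[
 \frac{Z(U-y)}{Z(U)}=1-x_y\frac{Z(U\setminus N[y])}{Z(U)}.
\]
The ratio on the right is a product of $O(\omega)$ ratios of the kind on the left. We claim that coefficients of degree $s\ge1$ on the left are $O(\omega^{s-1})$. If this holds below degree $s$, then choosing nonconstant terms of total degree $s-1$ from $j$ factors of the product contributes $O(\omega^j\omega^{s-1-j})$. The claim follows by induction. Finally, $Z_{R-v}/Z_R$ is a product of $h$ such ratios and satisfies the same bound.

(ii) No quotient of $F$ has two vertex-disjoint cycles. By the proof of Lemma~\ref{lem:expansion}, only $Q=\varnothing$ occurs in~\eqref{eq:L}. The statistics $L_{\varnothing,s}$ therefore determine the $F$-degree.

(iii) Each quotient of $F$ has a vertex meeting all but at most one of its edges. The only rooted cores that can occur are the triangle and the triangle with a pendant edge, rooted at its leaf. Their weights are two and three.

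An $r$-regular $F$-irregular host of order $N$ is not complete. Applying the bounds to its complement gives $r<N=O((N-r)^E)$.
\end{proof}

\section{Grid constructions and finite labels}\label{sec:labels}
A \emph{grid} is a graph on a product set in which each edge lies within a row or within a column. Different lines may carry different graphs. We use the graph on a row to record the number of that row, and likewise for columns.

\begin{lemma}[Progression blocks]\label{lem:blocks}
Fix $\kappa\in\{3,4\}$ and an integer $b\ge1$. For every sufficiently large even $d$ there is an integer $\zeta$ with the following property. For all integers $P\in[3d^{1.8},4d^{1.8}]$ and $e\in[0,d^{1.95}]$, some $d$-regular graph of order $P$ has the $z_\kappa$-values
\[
 \zeta+2\,\kappa!\,(e+bx),\qquad 0\le x<P.
\]
For $\kappa=4$ this graph is triangle-free.
\end{lemma}
\begin{proof}
\emph{Circulants.} Fix \emph{centres} $\gamma_0$ and $\gamma_{a,i}$, for $a\in\{1,2\}$ and $1\le i\le\kappa$, in $\RR/\ZZ$. Choose them so that their integer relations are generated by the two relations $\sum_i\gamma_{a,i}=0$. Let $s$ and $n/s$ be large, put $s'=\lfloor s/6\rfloor$, and let $0\le t_1,t_2\le s'$.

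Choose intervals $I_0,I_{a,i}\subseteq\ZZ_n$, each within $O(s)$ of $n$ times its centre. Let $|I_{a,i}|=s'$ for $i\le a+1$ and $|I_{a,i}|=1$ otherwise, and let $I_0$ bring the total size to $s$. Position them so that the left endpoints of $I_{a,1},\dots,I_{a,\kappa}$ sum to $a-t_a$. The intervals and their negatives are disjoint and define a $2s$-regular circulant graph.

Since $n/s$ is large, a closed walk of length at most $\kappa$ gives a relation among the centres. If the relation is trivial, the left endpoints cancel, so the number of these walks depends only on $s$. Otherwise the walk has length $\kappa$ and, up to a common sign, takes one step from each of $I_{a,1},\dots,I_{a,\kappa}$. These intervals have exactly $\binom{t_a}a$ transversals with sum zero. Hence
\[
 z_\kappa=\zeta(s)+2\,\kappa!\left(t_1+\binom{t_2}2\right),
\]
and there are no triangles when $\kappa=4$. The \emph{parameter} $t_1+\binom{t_2}2$ can be any integer in $[0,\binom{s'}2]$.

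\emph{Grids.} Put $s_2=\lfloor d^{0.6}\rfloor$ and $s_1=d/2-s_2$, and let $n_1\asymp d^{1.1}$, $n_2\asymp d^{0.7}$. On $\ZZ_{n_1}\times\ZZ_{n_2}$, give row $x_2$ a circulant of degree $2s_1$ and parameter $e+bn_1x_2$. Give column $x_1$ a circulant of degree $2s_2$ and parameter $bx_1$. Here $0\le x_i<n_i$, and both parameters are in range.

Use one system of centres for all columns. Their centres are nonzero, so $\ZZ_{n_2}$ splits into boundedly many arcs that are independent in every column. For rows in different arcs, use systems whose centres are distinct even up to sign. Two rows joined by a column edge then have disjoint connection sets. Consequently no closed four-walk alternates between row and column steps. The other closed four-walks with steps of both kinds number $16s_1s_2$ at every vertex, and every triangle lies in one line. Thus
\[
 z_\kappa(x_1,x_2)=\zeta+2\,\kappa!\,\bigl(e+b(n_1x_2+x_1)\bigr),
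\]
where $\zeta$ depends only on $d$.

Finally take $n_2=\lceil d^{0.7}\rceil$ and choose $n_1'\equiv P\pmod{n_2}$ in $[d^{1.1},d^{1.1}+n_2]$. Then $P=n_1n_2+n_1'(n_2+1)$ with $n_1\asymp d^{1.1}$. Use the disjoint union of two grids of these dimensions, replacing $e$ by $e+bn_1n_2$ in the second.
\end{proof}

By~\eqref{eq:theta}, $\theta=c_0z_\kappa$ on these blocks. We next combine blocks into graphs that differ at every vertex but have the same global counts.

\begin{lemma}[Label graphs]\label{lem:labels}
For every $a\ge2$ there are regular graphs $Y_1,\dots,Y_a$, of a common even degree and a common even order $p>10|c_0|$, such that
\begin{enumerate}[label=(\roman*)]
\item $\hom(J,Y_i)$ does not depend on $i$ when $|J|\le h$;
\item the $ap$ values of $\theta$ on these graphs are distinct and lie in an interval of length $p^2/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:blocks} with $b=1$, an even $P$, and $e=0,P,2P,\dots$. This gives $\lfloor d^{0.1}\rfloor$ blocks whose $\theta$-values are all distinct and have span $O(d^{1.9})$.

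Consider disjoint unions of $t$ blocks. The vector of homomorphism counts from connected graphs of order at most $h$ takes $O_t(d^C)$ values, where $C$ depends only on $h$. Fix $t>10C$. For large $d$, more than $t!(a-1)^t$ of the $t$-sets of blocks have the same vector. The sunflower lemma~\cite{ER} says that any family of that many $t$-sets contains $a$ members whose pairwise intersections coincide. Delete their common intersection. The remaining unions are nonempty and use disjoint sets of blocks. Their vectors still agree, by additivity. This gives (i), since counts from disconnected graphs are products. Part (ii) follows from $p\ge3d^{1.8}$.
\end{proof}

\section{Degree-preserving moves and their responses}\label{sec:moves}
We need modifications that act on a statistic of degree $\nu$ at each of the scales $\omega^{\nu-1},\dots,\omega,1$. This section defines them in a weighted model.

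Let $\mathcal W_q$ be the affine space of real symmetric $q\times q$ matrices with all row averages $1/2$. The elements of $[q]=\{1,\dots,q\}$ are called \emph{ports}. For $W\in\mathcal W_q$, let $t_W(J)$ be the average of $\prod_{xy\in E(J)}W(\phi(x),\phi(y))$ over all maps $\phi:V(J)\to[q]$. Conditions after a semicolon prescribe some values of $\phi$; the vertices concerned are \emph{pinned}.

A \emph{move of level one} is a rational symmetric $q\times q$ matrix $E$ with zero row sums. The \emph{response} of a rooted core $H$ to $E$ at $(W,\alpha)$ is
\begin{equation}\label{eq:resp1}
 \sum_{u\sim o}\frac1q\sum_{\beta\in[q]}E(\alpha,\beta)\,
 t_W(H-ou;\ o\mapsto\alpha,\ u\mapsto\beta).
\end{equation}

A \emph{ported graph} $U$ has a port assigned to each vertex. For $\beta:V(J)\to[q]$, let $\hom_\beta(J,U)$ count the homomorphisms that send each $x$ to a vertex with port $\beta(x)$. For $j\ge2$, a \emph{move of level $j$} is a pair $(U^0,U^1)$ of $d_0$-regular ported graphs whose counts $\hom_\beta(J,\cdot)$ agree whenever $|J|<j$. Here $d_0$ is a fixed even integer, large in terms of $h$. The response of $H$ at $(W,\alpha)$ is
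\begin{equation}\label{eq:respj}
 \sum_{S,\beta}\bigl(\hom_\beta(H[S],U^1)-\hom_\beta(H[S],U^0)\bigr)\,
 t_W\bigl(H-E(H[S]);\ o\mapsto\alpha,\ \beta\bigr),
\end{equation}
summed over the $j$-sets $S\subseteq V(H-o)$ and the maps $\beta:S\to[q]$.

Only connected graphs $H[S]$ contribute to~\eqref{eq:respj}. Responses therefore add under disjoint union of moves, and exchanging $U^0,U^1$ changes their sign. So we can form integer combinations of moves at every level. For the same reason, responses obey the product rule over the prime factors of $H$.

For a statistic $\sum_Hc_H(\omega)\hom_v(H)$ of degree $\nu$, define the response as the combination of the responses of its rooted cores with coefficients
\begin{equation}\label{eq:limit}
 \lim_{\omega\to\infty}c_H(\omega)(2\omega)^{w(H)-\nu}.
\end{equation}

\begin{lemma}[Parity moves]\label{lem:parity}
Let $J$ be connected of order $j$, where $2\le j\le h$. Fix ports $\beta_u$, $u\in V(J)$, and a further port $*$. There is a move of level $j$ whose response, up to a positive factor independent of $H$, $W$ and $\alpha$, is
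\[
 \sum_A(-1)^{|A|}\sum_\psi t_W\bigl(H-\psi(E(J));\ o\mapsto\alpha,\
 \psi(u)\mapsto\beta_u\ (u\notin A),\ \psi(u)\mapsto*\ (u\in A)\bigr).
\]
Here $A$ runs over the sets of leaves of $J$, and $\psi$ over the induced embeddings of $J$ in $H-o$.
\end{lemma}
\begin{proof}
Take the vertices $(u,f)$, where $f$ assigns a bit to each edge at $u$, with even sum unless $u$ is a leaf. Give $(u,f)$ the port $\beta_u$, except that a leaf with bit $1$ receives the port $*$. For $\eps\in\FF_2^{E(J)}$, join $(u,f)$ to $(u',f')$ when $e=uu'\in E(J)$ and $f_e+f'_e=\eps_e$. The degree of $(u,f)$ depends only on $u$. Take $d_0+2$ copies of this graph. On the copies of each $(u,f)$, add a regular graph, depending only on $u$, that raises the degree to $d_0$.

Flipping two bits in all vertices over a non-leaf $u$ changes the corresponding two entries of $\eps$. Since $J$ is connected, only the parity of $\eps$ matters, up to isomorphisms that preserve ports and the projection to $V(J)$. Let $U^1$ be the even graph and $U^0$ the odd one.

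Sort the homomorphisms from a graph $J'$ with $|J'|\le j$ by their projections. If some edge $e$ of $J$ is not the image of an edge of $J'$, place the only nonzero entry of $\eps$ on $e$; the two counts then agree. Otherwise the projection is an isomorphism $J'\to J$, and the image lies in one copy. With the leaf bits prescribed, the equations for the $f$'s are solvable exactly when the sum of the leaf bits equals the parity of $\eps$. There are then $2^{e(J)-j+1}$ solutions. Substitution in~\eqref{eq:respj} gives the formula.
\end{proof}

Let $k_j$ be the number of indices $i$ with $\nu_i\ge j$. Then $k_1=k$ and $\sum_jk_j=D$.

\begin{lemma}[Independent responses]\label{lem:rank}
There are an integer $q$, rational matrices $W_0,\dots,W_{|\cK|}\in\mathcal W_q$ with entries in $(1/3,2/3)$, and $k_j$ moves of each level $j$, such that
\begin{enumerate}[label=(\roman*)]
\item the vectors $y_l=(t_{W_l}(K))_{K\in\cK}$ are affinely independent;
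\item for all $j,l,\alpha$, the responses at $(W_l,\alpha)$ of the statistics with $\nu_i\ge j$ to the moves of level $j$ form an invertible matrix $\mathsf M_{j,l,\alpha}$.
\end{enumerate}
The moves $E_1,\dots,E_k$ of level one can be taken with entries in $[-1/3,1/3]$.
\end{lemma}
\begin{proof}
Let $\cH_j$ be the set of prime rooted cores with $j\le w(H)<h$. We first show that, at a generic $W$, the response vectors of moves of level $j$ span $\RR^{\cH_j}$.

\emph{Without the degree constraint.} Glue all members of $\cH_1$ at a common root $\alpha$, and give the edges independent indeterminate weights. Let $H\in\cH_j$. If $j\ge2$, choose a connected induced subgraph $J_H$ of $H-o$ of order $j$, and call its edges marked. If $j=1$, let $J_H$ be one neighbour of $o$, and mark the edge joining it to $o$.

For $H'\in\cH_j$, consider the induced embeddings $\psi:J_H\to H'-o$, with image adjacent to $o$ when $j=1$. Delete from $H'$ the edges corresponding to the marked ones. Take the total weight of the homomorphisms from the resulting graph to $H$ that extend $\psi^{-1}$ and send the root, and no other vertex, to $\alpha$. Let $P_j(H,H')$ be the sum of these weights over $\psi$.

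The product of all unmarked edge variables of $H$ occurs in $P_j(H,H)$. If it occurs in $P_j(H,H')$, then some rooted homomorphism $H'\to H$ is bijective on edges. This forces $|H'|\ge|H|$, with equality only for $H'=H$. Each row has its own variables, so the product of these monomials occurs only in the diagonal term of $\det P_j$. We can therefore fix real weights with $\det P_j\ne0$ for all $j$.

Replace each vertex other than $\alpha$ by $M_1$ twins, and pin the vertices of $J_H$ at fixed twins. Now sum over all maps to the resulting weighted graph that respect the pins. Maps sending a non-root vertex to $\alpha$ contribute a lower power of $M_1$. The others stay in the branch $H$, because $H'-o$ is connected. The sums are thus $M_1^{w(H')-j}(P_j(H,H')+o(1))$. Fix $M_1$ so large that their matrices are invertible.

\emph{Restoring regularity.} Let $B$ be the weighted adjacency matrix just obtained. Add $M_2$ new indices. Join each old index $x$ to each new one with weight $(1-\sum_yB_{xy})/M_2$. Fill the new diagonal block with the constant that makes all row sums one. All new entries are $O(1/M_2)$.

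Consider the maps that send exactly a given nonempty set $S$ of unpinned vertices to new indices. Every vertex of $S$ has degree at least two, no edge at $S$ was deleted, and some edge leaves $S$. More than $|S|$ edges therefore meet $S$, and these maps contribute $O(1/M_2)$. A sum also tends to zero if a vertex with an undeleted edge is pinned at a new index.

Let $*$ be a new index. For $j\ge2$, use the move of Lemma~\ref{lem:parity} for $J_H$ and its pins. A leaf of an induced copy of $J_H$ retains an edge in $H'$, so the terms with $A\ne\varnothing$ tend to zero. For $j=1$, use a move whose row $\alpha$ has entry $1$ at the pin, $-1$ at $*$, and zero elsewhere. Again the term at $*$ tends to zero. Multiplying the extended matrix by $q/2$, where $q$ is its order, puts it in $\mathcal W_q$. This scaling and the passage from sums to averages only rescale rows and columns of the response matrix. So its determinant is a nonzero polynomial on $\mathcal W_q$ for every large $q$. Permuting the ports gives such moves for every $\alpha$.

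The same extension of an arbitrary $B$ changes $\hom(K,B)$ by $1+o(1)$ if the core $K$ is a cycle, and by $o(1)$ otherwise. Indeed, the only additional maps that survive in the limit use new indices alone. Homomorphism counts from nonisomorphic graphs are linearly independent functions of the target~\cite[Chapter~5]{Lovasz}, and those from cores vanish on edgeless targets. Hence (i) is also the nonvanishing of a nonzero polynomial, for every large $q$. Choose rational $W_l$ with entries in $(1/3,2/3)$ at which all these polynomials are nonzero.

\emph{The selected statistics.} Fix $j,l,\alpha$. By the product rule, the response of $L_i$ is a linear form in the responses of the members of $\cH_j$. For $\nu_i\ge j$, this form is the symbol of $L_i$ plus terms of weight less than $\nu_i$. These $k_j$ forms are independent by~\eqref{eq:system}. Take $k_j$ combinations of the finitely many moves of level $j$ found above. Each $\det\mathsf M_{j,l,\alpha}$ is then a nonzero polynomial in the coefficients, so one choice of integer coefficients makes all of them nonzero. Finally, scale down the moves of level one.
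\end{proof}

\section{Clusters and digit separation}\label{sec:clusters}
We now realize the moves in regular graphs. For a graph $Z$ of order $n$, put
\[
 y(Z)=\bigl(\hom(K,Z)/n^{|K|}\bigr)_{K\in\cK}.
\]

\begin{theorem}[Cluster families]\label{thm:clusters}
For each $\eta>0$ there are an integer $p>10|c_0|$ and an infinite arithmetic progression of even integers with the following property. For every large $\omega$ in the progression, there are families $\cZ_0,\dots,\cZ_{|\cK|}$, each consisting of $\Theta(\omega^{D-1})$ graphs that are $\omega$-regular and have a common order $n=2\omega+O(1)$, such that
\begin{enumerate}[label=(\roman*)]
\item $(L_1,\dots,L_k)$ is injective on the disjoint union of all these graphs;
\item $\|y(Z)-y_l\|\le\eta$ for every $Z\in\cZ_l$;
\item modulo $p^2$, all values of $\theta$ lie in one interval of length $p^2/4$.
\end{enumerate}
\end{theorem}

We call these graphs \emph{clusters}. Fix the data of Lemma~\ref{lem:rank}, and then a small $\delta$ with $1/\delta\in\ZZ$. In the error estimates of this section, implied constants depend on those data but not on $\delta$ or on later choices.

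\subsection{The construction}
Let $\cT$ be the list of the $D-k$ moves of level at least two. For a \emph{state} $\eps\in\{0,1\}^{\cT}$, let $U^\eps$ be the disjoint union of the graphs $U_\lambda^{\eps_\lambda}$, $\lambda\in\cT$. The number of vertices with each port does not depend on $\eps$. Add fixed $d_0$-regular components so that all ports occur equally often. Let $q_0$ be the resulting order.

Put $E_0=0$. For a suitable large $M$, lift each $W_l+E_c$, $0\le c\le k$, to a symmetric zero--one matrix $\Gamma_{l,c}$ on $[q]\times\ZZ_M$ as follows. For each unordered pair of ports $\alpha,\beta$, possibly equal, choose a subset of $\ZZ_M$ of density exactly $(W_l+E_c)(\alpha,\beta)$. Put a one at $((\alpha,\xi),(\beta,\xi'))$ when $\xi+\xi'$ is in this subset. Each row average is $1/2$. Choosing the subsets at random, we may assume that their nontrivial normalized Fourier coefficients have modulus at most $\delta$.

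This gives the usual counting estimate. Average a product of lifted entries, one for each edge of a graph of order at most $h$, over the $\ZZ_M$-coordinates of all vertices or of all but one. Replacing each $\Gamma_{l,c}$ by $W_l+E_c$ changes the average by $O(\delta)$. Indeed, edges avoiding the fixed vertex can be replaced one at a time with error at most $\delta$, after which the edges at that vertex average exactly.

Let $n_0$ be large. A \emph{cell} is a triple $(a,b,i)\in[1/\delta]\times\FF_2^k\times\ZZ_{n_0}$. We call $a$ its \emph{room}, $b$ its \emph{group} and $i$ its \emph{index}. There are $m=2^kn_0/\delta$ cells. A \emph{configuration} consists of a number $l\in\{0,\dots,|\cK|\}$, a state for each cell, and a colour in $\{0,\dots,k\}$ for each pair of cells. Pairs from different rooms must have colour $0$.

A configuration defines a graph $B$. A cell in state $\eps$ holds the vertices $(x,\xi)\in V(U^\eps)\times\ZZ_M$, and $(x,\xi)$ has \emph{lifted port} $(\operatorname{port}(x),\xi)$. Within a cell, $(x,\xi)$ and $(x',\xi')$ are adjacent when $x$ and $x'$ are. Between two cells whose pair has colour $c$, adjacency is given by $\Gamma_{l,c}$ on the lifted ports. Thus $B$ is regular of degree
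\[
 d_B=d_0M+(m-1)q_0M/2.
\]

By Lemma~\ref{lem:labels}, choose a different label graph for each tuple $(l,a,b,\eps,x,\xi)$. Their number does not depend on $n_0$. Let $p$ be their order and $d_Y$ their degree. Replace each vertex of $B$ by its label graph, and each edge by a complete bipartite graph. The resulting graph has
\[
 n=mq_0Mp,\qquad\omega=pd_B+d_Y.
\]
As $n_0$ varies, $\omega$ runs through a progression of even integers, and $n-2\omega$ is constant.

Identify residues modulo $n_0$ with $0,\dots,n_0-1$, and write $\langle\cdot\rangle$ for reduction to this range. The family $\cZ_l$ has one cluster for each
\[
 u\in\ZZ_{n_0}^k\ \text{ with }u_1=0,\qquad
 t\in\{0,\dots,\lfloor\delta n_0\rfloor\}^{\cT}.
\]
A cell of index $i$ has $\eps_\lambda=1$ exactly when $i<t_\lambda$. With $\mathbf e_c$ the $c$th unit vector, the pair $(a,b,i)$, $(a,b+\mathbf e_c,i')$ has colour $c$ when
\begin{equation}\label{eq:threshold}
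 \langle i+u_c\rangle+\langle i'+u_c\rangle\ge n_0.
\end{equation}
All other pairs have colour $0$. Each family has $\Theta(n_0^{(k-1)+(D-k)})=\Theta(\omega^{D-1})$ members.

\subsection{The effect of one change}
Write $\widehat L=(L_i/n^{\nu_i})_i$. Fix a root with port $\alpha$ in the graph of a configuration, and abbreviate $\mathsf M_{j,l,\alpha}$ to $\mathsf M_j$. Its columns are indexed by moves.

\begin{lemma}[Single changes]\label{lem:changes}
For large $n_0$, the following operations change $\widehat L$ at the root as stated.
\begin{enumerate}[label=(\alph*)]
\item Recolouring from $0$ to $c$ a pair that contains the root's cell gives $m^{-1}(\mathsf M_1\mathbf e_c+O(\delta))$.
\item Recolouring any other pair from $0$ to $c$ gives $O(m^{-2})$. Outside the root's room it gives $m^{-2}(\mathbf f_c+O(\delta))$, where $\mathbf f_c$ depends only on $c,l,\alpha$.
\item Switching $\eps_\lambda$ from $0$ to $1$ in a cell other than the root's, where $\lambda$ has level $j$, gives $O(m^{-j})$. Outside the root's room, the coordinates with $\nu_i\ge j$ change by $(mq_0)^{-j}(\mathsf M_j\mathbf e_\lambda+O(\delta))$.
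\end{enumerate}
\end{lemma}
\begin{proof}
Since $n/\omega\to2$, by~\eqref{eq:limit} it suffices to treat $\hom_v(H)/n^{w(H)}$ for one rooted core $H$. This is the probability that a random placement of its non-root vertices is a homomorphism.

Condition on the vertices placed in the affected cells. With probability $1-O(\delta)$, the other non-root vertices lie in distinct rooms, none containing the root or an affected cell. All edges at these vertices then use $\Gamma_{l,0}$, and their lifted ports are independent and uniform. So the counting estimate applies.

In (a), a placement is affected only if it puts a vertex in the other cell of the pair. Placements with two non-root vertices in the pair have probability $O(m^{-2})$. In the remaining ones, a single edge at the root changes from $\Gamma_{l,0}$ to $\Gamma_{l,c}$. This gives~\eqref{eq:resp1}. In (b), both cells must be used. The main term has exactly one vertex in each, and by the preceding paragraph it depends only on $c,l,\alpha$.

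For (c), let $S$ be the set of vertices placed in the switched cell. The number of extensions outside the cell depends only on the lifted ports of $S$. Sort the homomorphisms from $H[S]$ to the cell, with given lifted ports, by the partition $\pi$ of $S$ according to the coordinate $x\in V(U^\eps)$. Each part of this count is a ported injective count of $H[S]/\pi$ in $U^\eps$, multiplied by homomorphism counts in label graphs. The latter do not depend on the labels, by Lemma~\ref{lem:labels}(i). The former is unchanged by the switch when $|\pi|<j$, by M\"obius inversion.

Hence sets with $|S|<j$ contribute no change. If $|S|=j$ and the ports are $\beta$, the count changes by
\[
 p^j\bigl(\hom_\beta(H[S],U_\lambda^1)-\hom_\beta(H[S],U_\lambda^0)\bigr),
\]
whatever the $\ZZ_M$-coordinates are. Summing over these coordinates and dividing by $n^j=(mq_0Mp)^j$ gives $(mq_0)^{-j}$ times~\eqref{eq:respj}, with the stated error. Finally, $|S|\ge j$ has probability $O(m^{-j})$, and $|S|>j$ has probability $O(m^{-j-1})$.
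\end{proof}

\subsection{Separation of all vertices}
\begin{proof}[Proof of Theorem~\ref{thm:clusters}]
All but an $O(\delta)$ fraction of the placements of a core use distinct rooms. The counting estimate gives (ii) when $\delta$ is small.

The adjacency matrix of a cluster is $A_B\otimes\mathbf J+\bigoplus A_Y$, where $\mathbf J$ is the all-ones matrix of order $p$. Since $A_Y\mathbf J=\mathbf JA_Y=d_Y\mathbf J$, a vertex $x'$ in the label graph $Y$ over $x\in V(B)$ has
\[
 z_j(x,x')=z_j^Y(x')+\sum_{i=1}^j\binom jip^{i-1}d_Y^{j-i}z_i^B(x),
\]
where $z_i^B(x)=(A_B^i)_{xx}$. We have $z_1^B=0$ and $z_2^B=d_B$. So $\theta(x,x')$ is congruent modulo $p^2$ to $\theta^Y(x')$ plus a constant common to all clusters. Lemma~\ref{lem:labels}(ii) gives (iii). It also shows that $\theta$ determines the label $(l,a,b,\eps,x,\xi)$ and the vertex within the label graph.

For (i), take distinct vertices $v,v'$ that agree in all these data. Let their clusters have parameters $(u,t)$, $(u',t')$, and let their cells have indices $i,i'$. Their \emph{leading digits} are the integer vectors
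\[
 \mathbf d=(\langle i+u_c\rangle)_{c\le k},\qquad
 \mathbf d'=(\langle i'+u'_c\rangle)_{c\le k}.
\]

\smallskip\noindent\emph{Case 1: $\mathbf d\ne\mathbf d'$.}
In both clusters, reset every cell except the root's to the zero state. This takes $O(\delta m)$ switches, so it changes $\widehat L$ by $O(\delta/m)$. Rotate the indices so that each root has index zero. The two rooted configurations now differ only in their colours. These are given by~\eqref{eq:threshold} with $\mathbf d$ and $\mathbf d'$ in place of $u$.

Pass from $\mathbf d$ to $\mathbf d'$ in $\|\mathbf d'-\mathbf d\|_1$ unit steps within $\{0,\dots,n_0-1\}^k$. Increasing coordinate $c$ recolours $O(n_0)$ pairs in each room and preserves the number of pairs of colour $c$ in that room. At most three recoloured pairs contain the root's cell, which has a net gain of one pair of colour $c$.

By Lemma~\ref{lem:changes}(a), the pairs at the root contribute $m^{-1}(\mathsf M_1\mathbf e_c+O(\delta))$. The other pairs in its room contribute $O(n_0/m^2)=O(\delta/m)$. In the remaining rooms the terms $\mathbf f_c$ cancel, leaving $O(\delta/m)$ in total. Consequently
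\[
 m\bigl(\widehat L(v')-\widehat L(v)\bigr)
 =\mathsf M_1(\mathbf d'-\mathbf d)+O(\delta)\|\mathbf d'-\mathbf d\|_1.
\]
This is nonzero for small $\delta$, since $\mathsf M_1$ belongs to a fixed finite set of invertible matrices.

\smallskip\noindent\emph{Case 2: $\mathbf d=\mathbf d'$.}
Since $u_1=u'_1=0$, we have $i=i'$ and $u=u'$, and hence $t\ne t'$. Let $j$ be the least level at which $t$ and $t'$ differ, and let $\Delta\ne0$ be the part of $t'-t$ at that level. Pass from $t$ to $t'$ by monotone unit steps. The root's cell has the same state at both ends, so it is never switched. Each step switches $2^k/\delta$ cells, of which $2^k$ lie in the root's room. The higher levels involve $O(\delta m)$ switches, each contributing $O(m^{-j-1})$. By Lemma~\ref{lem:changes}(c), the coordinates of $\widehat L$ of degree at least $j$ change by
\[
 \frac{2^k}{\delta(mq_0)^j}\bigl(\mathsf M_j\Delta+O(\delta)\|\Delta\|_1\bigr).
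\]
This is again nonzero for small $\delta$.
\end{proof}

\section{Proof of the exponent bounds}\label{sec:proof}
We use the following case of a theorem of Wongkew~\cite{Wongkew}. Let $\mathcal B$ be a fixed ball in $\RR^{\cK}$, and let $f$ be a nonzero real polynomial of degree at most $h$. For $0<\rho\le1$, the points of $\mathcal B$ within distance $\rho$ of a zero of $f$ form a set of volume $O(\rho)$, uniformly in $f$.

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
The lower bound is Lemma~\ref{lem:lower}(i). We prove the upper bound.

\emph{Parameters.} Fix a closed ball $\mathcal B$ in the interior of the simplex with vertices $y_l$. There is $\eta>0$ such that, for every $y^*\in\mathcal B$ and every vector $\mathbf x$, some $l$ satisfies $(y_l-y^*)\cdot\mathbf x\le-2\eta\|\mathbf x\|$. Apply Theorem~\ref{thm:clusters} with this $\eta$. For that $l$,
\begin{equation}\label{eq:steer}
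 (y(Z)-y^*)\cdot\mathbf x\le-\eta\|\mathbf x\|\qquad(Z\in\cZ_l).
\end{equation}
Given a large $r$, choose $\omega=Cr^{1/D}+O(1)$ in the progression, and put $N=r+1+\omega$. Write
\[
 N=Tn+P,\qquad3\omega^{1.8}\le P\le4\omega^{1.8},
\]
with $T$ an integer. Then $T\sim\omega^{D-1}/(2C^D)$. Fix $C$ so large that every family has at least $2T$ clusters. The graph $R$ will consist of $T$ clusters and one graph $R_0$ of order $P$.

\emph{The remainder.} Take $R_0$ from Lemma~\ref{lem:blocks}, with $d=\omega$ and $b=p^2$. Its $\theta$-values are distinct and lie in one residue class modulo $p^2$. Increasing $e$ by one shifts this class by $2\,\kappa!\,c_0$, which is nonzero and smaller than $p^2/2$ in absolute value. So some $e<p^2$ puts the class outside the interval in Theorem~\ref{thm:clusters}(iii). Then $\theta$ separates each vertex of $R_0$ from every other vertex of $R$.

If $h=s_0$, then $k=1$ and $\Phi_v=\theta(v)$, so any $T$ clusters will do. Suppose that $h>s_0$.

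\emph{A random target.} Use the coordinates $y_K=X_K/(Nn^{|K|-1})$, and choose $y^*$ uniformly from $\mathcal B$. Call a pair $v,v'$ of distinct cluster vertices \emph{bad} if they agree in $L_1$ and $L_2$, and $\Phi_v-\Phi_{v'}$ has a zero within distance $\omega^{2-D}$ of $y^*$. This polynomial is nonzero by Theorem~\ref{thm:clusters}(i) and Lemma~\ref{lem:decode}(i). Hence each pair is bad with probability $O(\omega^{2-D})$.

There are $O(\omega^D)$ cluster vertices. Each agrees in $L_1,L_2$ with $O(\omega^{D-5})$ others, because the remaining statistics take only that many values, by~\eqref{eq:five}. The expected number of bad pairs is therefore
\[
 O\bigl(\omega^D\cdot\omega^{D-5}\cdot\omega^{2-D}\bigr)=O(\omega^{D-3})=o(T).
\]
Fix $y^*$ with at most this many bad pairs, and discard every cluster that meets one. Each family retains at least $T$ clusters.

\emph{Reaching the target.} Choose $T$ distinct remaining clusters one at a time. Let $\mathbf x$ be the sum of $y(Z)-y^*$ over those already chosen, and take the next cluster from a family satisfying~\eqref{eq:steer}. Each choice increases $\|\mathbf x\|^2$ by at most $O(1)-2\eta\|\mathbf x\|$, so $\mathbf x$ stays bounded. In the coordinates $y$, the distance from $X(R)$ to $y^*$ is thus
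\[
 O(1/T+P/N)=O(\omega^{1.8-D}),
\]
which is less than $\omega^{2-D}$.

Let $v\ne v'$ be vertices of $R$. If they differ in $L_1$ or $L_2$, Lemma~\ref{lem:decode}(ii) gives $\Phi_v(X(R))\ne\Phi_{v'}(X(R))$. Otherwise both lie in clusters, and the same holds because the pair is not bad. By Lemma~\ref{lem:expansion}(i), $\overline R$ is $F$-irregular.

In all cases $\overline R$ is $r$-regular, with surplus $\omega+1=O(r^{1/D})$. Since $0<2\omega<N$, it is not complete, and any two nonadjacent vertices have a common neighbour. Its diameter is two.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:families}]
Suppose that $F$ has no leaf. Start with a shortest cycle and enlarge its vertex set one vertex at a time. If the induced subgraph has a leaf, add a further neighbour of that leaf. Otherwise add any vertex adjacent to the set. Every subgraph obtained is connected and has at most one leaf. Hence $\varrho_s(F)\ge1$ for $g\le s\le h$. Paths in the cycle show that $s\in I(F)$ for $4\le s<g$. Therefore $D^-(F)\ge\sum_{s=s_0}^hw_s=D_0$. Theorem~\ref{thm:exponents} and Lemma~\ref{lem:lower}(ii) give (ii). Part (i) follows because $D^+(K_h)=\binom h2-1$.

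For (iii), let $F$ be uniformly random on $[h]$; it is a connected non-star with probability $1-o(1)$. Call $S\subseteq[h]$ \emph{rigid} if $F[S]$ is a core and the inclusion is its only injective homomorphism to $F$. Fix $S$ with $|S|\ge h/3$. An injection $\phi:S\to[h]$ that moves $j\ge1$ vertices moves at least $j(|S|-2)/2$ pairs. We can choose at least a third of these pairs $e$ so that the sets $\{e,\phi(e)\}$ are disjoint. Thus $\phi$ is a homomorphism with probability at most $(3/4)^{j(|S|-2)/6}$. There are at most $h^{2j}$ such injections, and $F[S]$ is a core with probability $1-o(1)$. So $S$ is rigid with probability $1-o(1)$.

By Markov's inequality, almost every $F$ has $(1-o(1))2^h$ sets $S$ of size $(1/2+o(1))h$ such that both $S$ and its complement are rigid. For two such sets $S,S'$ of equal size,
\[
 \Inj\bigl(F[S]\sqcup(F-S'),F\bigr)\ne0\quad\Longleftrightarrow\quad S=S'.
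\]
They give nonsingular diagonal submatrices of the matrices defining $\varrho_s(F)$. Hence $D^-(F)\ge(1-o(1))h2^{h-1}$. Finally, Theorem~\ref{thm:exponents} implies $D^-(F)\le D^+(F)$, and $D^+(F)\le\sum_S|S|=h2^{h-1}$.
\end{proof}

\section{The sharp constant for triangles}\label{sec:triangles}
Let $\tau(v)$ be the number of triangles through $v$. To obtain the constant $\sqrt2$, we must use almost every value from $0$ to $\binom\omega2$. We take a single grid, whose rows set $\tau$ approximately and whose columns supply exact increments.

\begin{lemma}[Rows and columns]\label{lem:lines}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For integers $y\ge1$ and $0\le t\le\binom{y+1}2$, some $2y$-regular graph of order $3(4y+1)$ has $\tau=t$ at every vertex.
\item Let $d\ge8$ be even, let $d/2\le b\le d+1$, and let $0\le T\le(b-4)^2/2$. Some $d$-regular circulant on $\ZZ_{5b}$ has $T\le\tau\le T+3d$.
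\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take three copies $V_0,V_1,V_2$ of $\ZZ_{4y+1}$. Join $x\in V_0$ to $x+[y]$ in $V_1$, and $x\in V_1$ to $x+[y]$ in $V_2$. Join $x\in V_0$ to $x+S$ in $V_2$, where $|S|=y$. Every vertex has $\tau=\sum_{s\in S}f(s)$, where $f(s)$ counts the representations of $s$ in $[y]+[y]$. On $2,\dots,y+1$ the function $f$ takes the values $1,\dots,y$, and it vanishes on $2y+1,\dots,3y$. Write $t$ as a subset sum of $[y]$, and complete $S$ with zeros of $f$.

(ii) Consider connection sets made of $d/2$ pairs $\{x,-x\}$ with $x\ne-x$. One contained in the classes $\pm1$ modulo $5$ gives $\tau=0$. One containing all such pairs of multiples of $5$ gives $\tau\ge(b-2)(b-4)/2$. The number $2\tau$ counts ordered triples of generators with sum zero, so exchanging one pair changes $\tau$ by at most $3d$. Pass from the first set to the second by exchanges, and stop as soon as $\tau\ge T$.
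\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $F\notin\{K_3,P_4\}$, the upper bounds follow from Theorem~\ref{thm:exponents}, together with $D^-(C_4)=3$ and~\eqref{eq:five}. The matching lower bounds are Lemma~\ref{lem:lower}(ii) and (iii).

Let $F\in\{K_3,P_4\}$. Then $\Phi_v=2c_0\tau(v)$, so $\overline R$ is $F$-irregular exactly when $\tau$ is injective on $R$. This forces $r+1\le N\le\binom\omega2+1$, which gives the known bound $\omega\ge\sqrt{2r}$.

For the construction, put $y=\lceil r^{1/3}\rceil$ and $n_2=3(4y+1)$. Let $C$ be a large absolute constant. For large $r$, the implied constants below do not depend on $C$. Since $5n_2$ is odd, there is an even
\[
 \omega=\sqrt{2r}+Cy+O(y)
\]
such that $5n_2$ divides $N=r+1+\omega$. Put $n_1=N/n_2\sim y^2/12$ and $d=\omega-2y$. Split $n_1/5$ into $\lceil n_1/(5d)\rceil$ integers, each equal to $b$ or $b+1$. Here
\[
 d\ge b\ge d-5d^2/n_1-1=d-O(y).
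\]
Partition $\{0,\dots,n_1-1\}$ accordingly into intervals of lengths $5b$ and $5(b+1)$. Put the shorter intervals first, and let $n'$ be their total length.

The graph $R$ is a grid with $n_2$ rows and $n_1$ columns. For $0\le j<n_2$, put $T_j=j(n_1+6d)$. We have
\[
 T_j\le r+O(y\sqrt r),\qquad\frac{(b-4)^2}2\ge r+(C-O(1))y\sqrt{2r}.
\]
So Lemma~\ref{lem:lines}(ii) applies when $C$ is large. On each interval of row $j$, place a $d$-regular circulant with $T_j\le\tau\le T_j+3d$, using the same circulant on intervals of equal length. On column $x$, place the graph of Lemma~\ref{lem:lines}(i), with $t=x$ if $x<n'$ and $t=x+3d$ otherwise. This is possible because $n_1+3d\le\binom{y+1}2$ for large $r$.

The grid is $\omega$-regular, and each triangle lies in one row or one column. In row $j$, the vertices with $x<n'$ have distinct counts in $[T_j,T_j+3d+n')$. The other vertices have distinct counts in $[T_j+3d+n',T_j+6d+n_1)$. These ranges are disjoint over all rows, so $\tau$ is injective. Thus $\sigma_F(r)\le\omega+1=\sqrt{2r}+O(r^{1/3})$. As before, $0<2\omega<N$ gives diameter two.
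\end{proof}

\section{Consequences and open questions}\label{sec:conclusion}
For every connected non-star pattern, the surplus lies between two positive powers of $r$. Among patterns of order $h\ge5$ the largest exponent is $1/5$. The smallest is $(2+o(1))/(h2^h)$, and almost all patterns attain it to this accuracy.

Two questions remain. Is there, for each $F$, an integer $D(F)$ with $\sigma_F(r)=\Theta(r^{1/D(F)})$? Our construction uses only statistics with independent symbols, whereas the coefficients in~\eqref{eq:L} also contain products of rooted counts, and we do not know how many further values these provide. Second, what is the order of $\sigma_{K_3}(r)-\sqrt{2r}$?

\end{document}
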